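\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\Rips}{\operatorname{Rips}}
\numberwithin{equation}{section}

\title[Exact finite samples of geodesic spaces]
{Exact finite samples for 1-dimensional persistence of geodesic spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental groups and the first homology groups of the Rips complexes of a metric space form its $1$-dimensional persistence. Virk proved that for a compact geodesic space this persistence, above any positive threshold, is computed exactly by a suitable finite subset. His proof rests on a structure theory that matches critical values with geodesic circles.

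In this paper we give a short proof that needs no such theory. We cover the space by finitely many small closed sets and, for every three of them, pick a point in each so that the resulting triple has the least possible diameter. These points form the required subset, and the verification comes down to one triangle inequality. The same subset serves all coefficient groups and both open and closed Rips complexes, and its size is at most cubic in a covering number.
\end{abstract}

\maketitle

\section{Introduction}

Rips complexes describe a metric space $X$ one scale at a time. When $X$ is a continuum they have uncountably many vertices, so any computation has to be carried out on a finite sample. For a closed Riemannian manifold and a small scale nothing is lost: the Rips complex of the manifold \cite{Haus} and that of a dense enough sample \cite{Lat} both have the homotopy type of the manifold. Across a range of scales, however, density alone only gives an approximation, since a hole may be filled later in the sample than in the space.

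Virk showed that in dimension one the error can be removed altogether \cite[Theorem 4.6]{V2}. For a pointed compact geodesic space $(X,\bullet)$ and $p>0$ there is a finite $S\subset X$ whose inclusion induces an isomorphism
\[
\{\pi_1(\Rips(S,r),\bullet)\}_{r>p}\cong\{\pi_1(\Rips(X,r),\bullet)\}_{r>p},
\]
although a generic sample does not have this property. The same is true of first homology with coefficients in any Abelian group.

The proof in \cite{V2}, which is the only one we know of, builds on the main results of \cite{V1}: critical values are finite in number above any threshold, the kernels of the bonding maps are generated by lassos around geodesic circles, and a system of such lassos presents the whole persistence. A loop in the kernel of the induced map is then realized in $X$ and deformed into a product of lassos. The deformation is triangulated and moved to the sample, where each lasso is contracted by hand.

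The purpose of this paper is to prove the theorem directly. The relations in $\pi_1(\Rips(X,r),\bullet)$ come from triangles, and triangles that are close to each other impose the same relation. So it is enough to keep one triangle out of each of finitely many clusters, provided that we keep the one which enters the filtration first. Such a triangle exists by compactness. The argument involves no critical values, geodesic circles or homotopies in $X$, and it quotes only two textbook facts. Our results are the following:
\begin{enumerate}
\item Theorem \ref{ThmMain}: Virk's finite sample exists. It can be chosen with at most $3n^3+1$ points if $n$ closed sets of diameter at most $p/4$ cover $X$.
\item Proposition \ref{PropGeneric}: If the persistence above $p$ is non-trivial, then an open dense set of samples of any given size fails to compute it.
\item Theorem \ref{ThmCircles}: As in the construction of \cite{V2}, one may take any sufficiently dense sample and add three equidistant points on each of finitely many critical geodesic circles. This complement is not used in (1) or (2).
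\end{enumerate}

Several ingredients come from earlier work. Discrete paths and homotopies at a fixed scale were developed in \cite{BP, PW}, and rounding a path to nearby sample points is the basis of \cite[Section 3]{V2}. The closest precedent is due to Plaut and Wilkins, who refine paths by midpoints and sort triples of points by the members of a finite cover that contain them. In this way they bound the number of inequivalent essential triads, which are certain equilateral triples \cite[Proposition 8 and Corollary 9]{PW}. They also model the group at a single scale by a finite complex. Closest pairs of points govern $0$-dimensional persistence in \cite{GV}, and the diameter function on tuples is used in \cite{MW} to reprove that the bonding maps are surjective. What we add is that minimizing the diameter within each class of triples yields a sample that is exact at all scales $r\geq p$ at once, with no need to identify the essential triples.

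\textbf{Overview.} Section 2 fixes the notation. In Section 3 we project paths from a space to a sample, and in Section 4 we choose the sample and finish the proof. Section 5 recovers the description by geodesic circles, and Section 6 collects some consequences.

\section{Preliminaries}

Throughout, $(X,d)$ is a \textbf{geodesic} space with basepoint $\bullet$: any two points $x,y$ are joined by a path of length $d(x,y)$, called a geodesic. In particular they have a \textbf{midpoint}, at distance $d(x,y)/2$ from both. A \textbf{sample} is a subset $S\subset X$ containing $\bullet$, with the restricted metric. It is $s$-\textbf{dense} if each point of $X$ is within $s$ of a point of $S$, where ``within $s$'' means at distance at most $s$. The letter $G$ denotes an arbitrary Abelian group.

\begin{Definition}
For $Y\subset X$ and $r>0$, the simplices of the \textbf{Rips complex} $\Rips(Y,r)$ are the finite subsets of $Y$ of diameter less than $r$. The inclusions $\Rips(Y,r)\subset\Rips(Y,r')$ for $r<r'$ induce the \textbf{bonding maps} on $\pi_1$ and on $H_1(\_;G)$. The groups together with these maps form the $\pi_1$-\textbf{persistence} and the $H_1(\_;G)$-\textbf{persistence} of $Y$. The inclusion of a sample $S$ into $X$ induces maps
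\begin{align*}
\mu_r&\colon \pi_1(\Rips(S,r),\bullet)\to\pi_1(\Rips(X,r),\bullet),\\
\mu_r^G&\colon H_1(\Rips(S,r);G)\to H_1(\Rips(X,r);G),
\end{align*}
which commute with the bonding maps.
\end{Definition}

\begin{Definition}
An $r$-\textbf{path} in $Y$ is a sequence $(x_0,\ldots,x_k)$ in $Y$ whose consecutive points are at distance less than $r$. It is an $r$-\textbf{loop} if $x_k=x_0$. Two $r$-paths are $r$-\textbf{homotopic} in $Y$, written $\simeq$, if they are related by finitely many moves
\[
(x,x)\leftrightarrow(x),\qquad (x,y,z)\leftrightarrow(x,z)\quad\text{for } x,y,z\in Y,\ \diam\{x,y,z\}<r,
\]
applied to consecutive entries. An $r$-loop is $r$-\textbf{null} in $Y$ if it is $r$-homotopic in $Y$ to a one-point path.
\end{Definition}

We will use two standard facts.
\begin{itemize}
\item The group $\pi_1(\Rips(Y,r),\bullet)$ is naturally the group of $r$-homotopy classes of $r$-loops in $Y$ at $\bullet$, and an $r$-loop is $r$-null if and only if it is contractible in $\Rips(Y,r)$. This is the edge-path description of $\pi_1$ \cite[Section 3.6]{Sp}.
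\item For a connected complex $K$ there is a natural isomorphism $H_1(K;G)\cong\pi_1(K)^{\mathrm{ab}}\otimes G$ \cite[Theorems 2A.1 and 3A.3]{Hat}.
\end{itemize}

\section{The projection}

In this section $S$ is an $s$-dense sample and $r\geq 4s$.

\begin{Definition}\label{DefNu}
Choose a map $f\colon X\to S$ that fixes the points of $S$ and satisfies $d(x,f(x))\leq s$ for all $x$. For each pair $x,y\in X$ choose a midpoint $m_{xy}=m_{yx}$ and put $c_{xy}=f(m_{xy})$. The \textbf{projection} of an $r$-path in $X$ is
\[
\nu(x_0,x_1,\ldots,x_k)=\big(f(x_0),\,c_{x_0x_1},\,f(x_1),\,c_{x_1x_2},\ldots,f(x_k)\big).
\]
\end{Definition}

If $d(x,y)<r$ and $u$ is within $s$ of $x$ or of $y$, then
\begin{equation}\label{EqKey}
d(u,c_{xy})\leq s+\tfrac12 d(x,y)+s<r.
\end{equation}
In particular, $\nu$ takes $r$-paths in $X$ to $r$-paths in $S$. It clearly respects concatenation and reversal.

\begin{Proposition}\label{PropEdge}
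Suppose $Y$ is $S$ or $X$, and $x,y\in X$ satisfy $d(x,y)<r$. If $x',y'\in Y$ are within $s$ of $x,y$ respectively and $d(x',y')<r$, then
\[
\nu(x,y)\simeq\big(f(x),x',y',f(y)\big)\quad\text{in } Y.
\]
\end{Proposition}

\begin{proof}
The right side is an $r$-path since $2s<r$. By \eqref{EqKey} all four of its points are at distance less than $r$ from $c=c_{xy}$. Hence
\[
(f(x),c,f(y))\simeq(f(x),x',c,f(y))\simeq(f(x),x',y',c,f(y))\simeq(f(x),x',y',f(y)).\qedhere
\]
\end{proof}

\begin{Proposition}\label{PropIso}
Suppose $\nu(x,y,z,x)$ is $r$-null in $S$ for all $x,y,z\in X$ with $\diam\{x,y,z\}<r$. Then both Rips complexes at scale $r$ are connected, and $\mu_r$ and $\mu_r^G$ are isomorphisms.
\end{Proposition}

\begin{proof}
The assumption says that $\nu(x,y,z)\simeq\nu(x,z)$ in $S$, and $\nu(x,x)$ is constant. So $\nu$ respects both moves and induces a homomorphism
\[
\nu_r\colon\pi_1(\Rips(X,r),\bullet)\to\pi_1(\Rips(S,r),\bullet).
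\]
Let $Y$ be $S$ or $X$, and let $L$ be an $r$-loop in $Y$ at $\bullet$. Apply Proposition \ref{PropEdge} to each edge $(x,y)$ of $L$, with $x'=x$ and $y'=y$. The detours $(x,f(x),x)$ cancel and $f(\bullet)=\bullet$, so $\nu(L)\simeq L$ in $Y$. For $Y=X$ this says that $\mu_r\nu_r=\mathrm{id}$, and for $Y=S$ that $\nu_r\mu_r=\mathrm{id}$.

Subdividing a geodesic joins any two points of $X$ by an $r$-path. If the two points lie in $S$, its projection joins them in $S$. Thus both complexes are connected, and $\mu_r^G=\mu_r^{\mathrm{ab}}\otimes\mathrm{id}_G$ is an isomorphism as well.
\end{proof}

\section{Approximation}

\begin{Theorem}\label{ThmMain}
[Exact finite samples]
Suppose $(X,\bullet)$ is a compact geodesic space and $p>0$. There is a finite sample $S$ such that $\mu_r$ and $\mu_r^G$ are isomorphisms for all $r\geq p$ and all Abelian groups $G$. Hence the inclusion $S\subset X$ induces isomorphisms of persistences
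\begin{align*}
\{\pi_1(\Rips(S,r),\bullet)\}_{r\geq p}&\cong\{\pi_1(\Rips(X,r),\bullet)\}_{r\geq p},\\
\{H_1(\Rips(S,r);G)\}_{r\geq p}&\cong\{H_1(\Rips(X,r);G)\}_{r\geq p}.
\end{align*}
If $X$ is covered by $n$ closed sets of diameter at most $p/4$, we may take $|S|\leq 3n^3+1$.
\end{Theorem}

\begin{proof}
\textbf{Choosing $S$.} Put $s=p/4$ and cover $X$ by non-empty closed sets $A_1,\ldots,A_n$ of diameter at most $s$. In each of the compact sets $A_i\times A_j\times A_k$ choose a triple of minimal diameter. Let $S$ consist of $\bullet$ and the points of these $n^3$ triples. It meets every $A_i$, so it is $s$-dense.

\textbf{Contracting projected triangles.} Let $r\geq p$ and $\diam\{x,y,z\}<r$. Take a product $A_i\times A_j\times A_k$ containing $(x,y,z)$, and let $(x',y',z')$ be the triple chosen in it. The points $x',y',z'\in S$ are within $s$ of $x,y,z$ respectively, and by minimality $\diam\{x',y',z'\}<r$. Applying Proposition \ref{PropEdge} to the three edges we obtain, in $S$,
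\begin{align*}
\nu(x,y,z,x)&\simeq\big(f(x),x',y',f(y),y',z',f(z),z',x',f(x)\big)\\
&\simeq\big(f(x),x',y',z',x',f(x)\big)\simeq\big(f(x)\big);
\end{align*}
see Figure \ref{FigTriangle}. The theorem now follows from Proposition \ref{PropIso}.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.95]
\draw[fill=gray!30] (90:1.1)--(210:1.1)--(330:1.1)--cycle;
\foreach \a in {90,210,330}{
  \draw[very thick] (\a:2)--(\a+60:2)--(\a+120:2);
  \draw (\a:2)--(\a:1.1)--(\a+60:2)--(\a+120:1.1);
  \fill (\a:2) circle (.06); \fill (\a+60:2) circle (.06); \fill (\a:1.1) circle (.06);
}
\node at (90:2.35) {$f(x)$}; \node at (210:2.5) {$f(y)$}; \node at (330:2.5) {$f(z)$};
\node at (150:2.45) {$c_{xy}$}; \node at (270:2.3) {$c_{yz}$}; \node at (30:2.45) {$c_{zx}$};
\node at (90:.6) {$x'$}; \node at (210:.6) {$y'$}; \node at (330:.6) {$z'$};
\end{tikzpicture}
\caption{Ten triangles of $\Rips(S,r)$ fill the loop $\nu(x,y,z,x)$. The shaded one is present by minimality, the others by \eqref{EqKey}.}
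\label{FigTriangle}
\end{figure}

It remains to treat the assertion about generic samples, which \cite{V2} states informally. Some non-triviality assumption is needed: for $p\geq\diam X$ all the complexes with $r>p$ are full simplices, so every sample is exact.

\begin{Proposition}\label{PropGeneric}
Suppose $X$ is compact and $\pi_1(\Rips(X,r),\bullet)$ is non-trivial for some $r>p$. For each $k\geq1$ there is an open dense set of tuples $(x_1,\ldots,x_k)\in X^k$ for which the $\pi_1$-persistences of $S=\{\bullet,x_1,\ldots,x_k\}$ and of $X$ are not isomorphic on $(p,\infty)$. The same statement holds with $H_1(\_;G)$ in place of $\pi_1$.
\end{Proposition}

\begin{proof}
Let $c\in(p,\diam X]$ be the supremum of the scales at which the group of $X$ is non-trivial. Every neighborhood of $c$ contains scales at which this group is trivial and scales at which it is not. If no two points of $S$ are at distance exactly $c$, then $\Rips(S,r)$ is constant for $r$ near $c$, so the persistences differ.

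Put $x_0=\bullet$. For $0\leq i<j\leq k$ the condition $d(x_i,x_j)\neq c$ defines an open subset of $X^k$. This subset is dense, because moving $x_j$ slightly along a geodesic towards $x_i$ decreases a distance equal to $c$. The intersection of these finitely many sets is open and dense.
\end{proof}

\section{Samples on geodesic circles}

The sample constructed in \cite{V2} has a geometric description, which we now recover by the same method. A \textbf{geodesic circle} is an isometrically embedded circle, the circle carrying its arc length metric. We call $c>0$ a \textbf{critical value} if no bonding map from scale $c$ to a larger scale is an isomorphism on $\pi_1$. The \textbf{length} of an $r$-loop is the sum of the distances between its consecutive points. The following shortcut argument is known \cite{PW, V1}, and we include it for completeness.

\begin{Proposition}\label{PropCircle}
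Suppose a $c$-loop $L$ of length at most $3c$ is not $c$-null in $X$. Then joining its consecutive points by geodesics yields a geodesic circle of length $3c$.
\end{Proposition}

\begin{proof}
Inserting points of the joining geodesics into a $c$-loop changes neither its length nor its $c$-homotopy class. Every $c$-loop of length less than $3c$ is $c$-null. Indeed, insert points that cut it into three parts of equal length. Each part has diameter less than $c$ and can be replaced by a single edge, which leaves a triangle.

So the closed curve obtained from $L$ has length $3c$. If it were not a geodesic circle, two of its points would be joined by a geodesic shorter than both arcs between them. This geodesic, subdivided, would cut $L$ into two $c$-loops of length less than $3c$, and $L$ would be $c$-null.
\end{proof}

\begin{Theorem}\label{ThmCircles}
[Exact samples from geodesic circles]
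Suppose $X$ is compact and $p>0$. There are $s>0$ and finitely many geodesic circles, each of length $3c$ for a critical value $c\geq p$ and each with three marked equidistant points, with the following property. If $S$ is an $s$-dense sample containing the marked points, then $\mu_r$ and $\mu_r^G$ are isomorphisms for all $r\geq p$.
\end{Theorem}

\begin{proof}
For a hexagon $h=(x_0,\ldots,x_5,x_0)$ put $|h|=2\max_i d(x_i,x_{i+1})$, with indices taken modulo $6$. For $Y\subset X$ and $r\geq p$ we note two facts.
\begin{enumerate}
\item[(a)] If $h$ is an $r$-loop in $Y$ and $\diam\{x_0,x_2,x_4\}<r$, then $h$ is $r$-null in $Y$, as we see by deleting $x_1,x_3,x_5$. This applies whenever $h$ lies in $Y$ and $|h|<r$.
\item[(b)] If $|h|\leq r$ and the vertices of hexagons $h',h''$ in $Y$ are within $p/5$ of the corresponding vertices of $h$, then $h'$ and $h''$ are freely homotopic in $\Rips(Y,r)$. Indeed, each set $\{x'_i,x'_{i+1},x''_i,x''_{i+1}\}$ has diameter at most $r/2+2p/5<r$.
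\end{enumerate}

\textbf{Choosing the circles.} Cover $X$ by finitely many non-empty closed sets of diameter at most $p/10$. In each product of six of them choose a hexagon minimizing $|h|$. List the chosen hexagons as $h_1,\ldots,h_N$ so that the numbers $t_j=|h_j|$ are non-decreasing. Choose $0<s\leq p/10$ with $t_j+4s<p$ whenever $t_j<p$.

Call $h_j$ essential if $t_j\geq p$ and $h_j$ is not $t_j$-null in $X$. In that case $t_j$ is a critical value by (a). By Proposition \ref{PropCircle}, $h_j$ spans a geodesic circle of length $3t_j$, so its six sides all have length $t_j/2$. Mark its vertices $x_0,x_2,x_4$.

\textbf{Reduction to the chosen hexagons.} Let $S$ be as in the statement and $f$ as in Definition \ref{DefNu}. Fix $r\geq p$, and suppose $f(h_j)$ is $r$-null in $S$ for all $j$ with $t_j<r$. If $\diam\{x,y,z\}<r$, then $h=(x,m_{xy},y,m_{yz},z,m_{zx},x)$ has $|h|<r$. So the hexagon $h_j$ chosen in a product containing $h$ has $t_j<r$. By (b), the loop $\nu(x,y,z,x)=f(h)$ is freely homotopic to $f(h_j)$ in $\Rips(S,r)$, hence $r$-null. Thus Proposition \ref{PropIso} applies at scale $r$.

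\textbf{Induction.} It remains to show, by induction on $j$, that $f(h_j)$ is $r$-null in $S$ whenever $r\geq p$ and $r>t_j$.
\begin{itemize}
\item If $t_j<p$, then $|f(h_j)|\leq t_j+4s<r$ and (a) applies.
\item If $h_j$ is essential, then $f$ fixes its marked vertices, whose mutual distances are $t_j<r$. The sides of $f(h_j)$ are at most $t_j/2+s<r$, so (a) applies again.
\item Otherwise $t_j\geq p$ and $h_j$ is $t_j$-null in $X$. By (b) so is $f(h_j)$. By the inductive hypothesis and the previous step, $\Rips(S,t_j)$ is connected and $\mu_{t_j}$ is injective. Hence $f(h_j)$ is $t_j$-null in $S$, and therefore $r$-null.\qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks and future work}

The proof of Theorem \ref{ThmMain} applies unchanged to every sample containing $S$. It also applies to closed Rips complexes, with the same $S$: replace ``less than $r$'' by ``at most $r$'' throughout.

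Since $S$ is finite, the groups $\pi_1(\Rips(X,r),\bullet)$ are finitely presented and there are only finitely many critical values above $p$. These facts are known \cite{PW, V1}; see also \cite{SW} for the closely related covering spectrum. The second of them is an input to the proof in \cite{V2}, whereas here it is a consequence. If $X$ is moreover semi-locally simply connected, then the bonding maps between sufficiently small scales are isomorphisms \cite{PW, V1}. For small $p$ the sample $S$ then determines the persistence at all scales, which is \cite[Theorem 4.7]{V2}.

We have not tried to optimize the bound $3n^3+1$. It would be interesting to know how large the smallest exact sample can be in terms of $n$.

\end{document}
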